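\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Size of the Fiscal Last Resort}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I determine when sustainable fiscal policy can deliver global determinacy in the overlapping generations monetary model of Piergallini (2021), in which the Taylor rule is subject to a lower bound. For all rules that issue more debt when inflation is lower, I give a necessary and sufficient condition for equilibrium to be unique and to converge to the target. The condition sets no upper limit on the aggressiveness of the stimulus. It can be met if and only if the debt ceiling exceeds an explicit threshold, about twenty times annual output in the original calibration. History-dependent policies have exactly one alternative, which is to let debt fall below a second threshold. Every policy that keeps debt between the two admits a continuum of liquidity traps. In particular, making the trap steady state an unstable node does not ensure determinacy.

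\vspace{0.1in}
\noindent\textbf{JEL Classification:} E31; E62; E63.

\noindent\textbf{Keywords:} Liquidity Traps; Ricardian Fiscal Rules; Overlapping Generations; Debt Limits; Global Determinacy.
\end{abstract}

\newpage

\section{Introduction}

A central bank that follows a Taylor rule and cannot cut its policy rate without limit is exposed to self-fulfilling disinflations. With infinitely lived households, the standard fiscal cure is a threat to become insolvent if deflation sets in (Benhabib, Schmitt-Groh\'e and Uribe, 2002). A pressing question for policy design is whether a government that always repays its debt can do as well, and how large a commitment it would need.

Piergallini (2021) addresses the question in an economy with finite lives, where public debt is net wealth. His main result concerns rules that make the primary surplus increase with the real interest rate. If such a rule makes the target a saddle and the liquidity trap an unstable node, he concludes that an orbit joins the two and that equilibrium is globally determinate. A more aggressive rule turns the trap into a spiral point, and determinacy is lost. These conditions are offered as sufficient, they refer to one family of rules, and they are read off the Jacobian at two points. The present paper keeps his model and replaces them with necessary and sufficient conditions.

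First I show what cannot be done. There are two explicit levels $a_F<a_C$ of the ratio of government liabilities to output such that every policy keeping the ratio between them, however it depends on history, admits a continuum of equilibria with inflation permanently below target (Theorem 1). With Piergallini's parameters and a standard Taylor rule, $a_F\approx-3.8$ and $a_C\approx19.6$. I also show that the unstable-node criterion needs correction. When $a_F<0$, an orbit from a trap with positive debt to the target itself generates multiple equilibria (Proposition 1).

Then I characterize the rules that work. Consider any smooth, sustainable, locally determinate rule under which debt issuance does not fall when inflation falls. It is globally determinate if and only if a single explicit function of inflation has no zero, other than the target, on an explicit interval (Theorem 2). Strengthening the stimulus never destroys this property. Up to a boundary case, the same test decides for an arbitrary rule whether all equilibria converge to the target. It also yields a globally determinate rule within Piergallini's own family (Proposition 2).

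Finally I prove that the two thresholds are exact (Theorem 3). A globally determinate feedback rule with debt ceiling $\bar a$ exists if and only if $\bar a>a_C$. A globally determinate history-dependent policy with floor $\underline a$ and ceiling $\bar a$ exists if and only if $\bar a>a_C$ or $\underline a<a_F$. In both cases one can obtain an equilibrium for every nonnegative initial condition at which any sustainable policy could have one. Explosive paths are not excluded by a selection criterion: they are shown not to be equilibria.

Two policy implications follow. First, what matters for a stimulus of last resort is the stock of debt that the government is prepared to issue, and no moderate stock suffices. Second, even a large stimulus works only because, off the equilibrium path, it would entail taxes that exhaust the lifetime income of the young. If taxes must stay below income, the available instrument is a threat of \emph{austerity}. I show that a smooth rule of this kind gives uniqueness from all feasible nonnegative initial liabilities exactly when $a_F<0$ (Theorem 4).

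Section 2 discusses earlier work. Section 3 sets out the model. Section 4 proves the impossibility results. Section 5 characterizes globally determinate rules. Section 6 finds the size of the required commitment. Section 7 concludes.

\section{Related Literature}

Benhabib, Schmitt-Groh\'e and Uribe (2001, 2002) show that the lower bound creates a second steady state under a Taylor rule, and that non-Ricardian fiscal policy can remove it. Piergallini (2026) finds, in a representative-agent model with sticky prices, that global determinacy fails whenever surpluses respond positively to debt. Annicchiarico, Marini and Piergallini (2007) find that the wealth effects of overlapping generations do not by themselves exclude traps. Theorem 1 extends this last message to every policy with debt in a stated range, and Theorem 3 shows that the range cannot be enlarged.

The closest work after Piergallini (2021) concerns determinacy without Ricardian equivalence. Abadi (2026) shows, in a Blanchard-Yaari economy and more generally, that fiscal policy can anchor the price level under an interest-rate rule even if debt is repaid in all contingencies, with no ad hoc exclusion of explosive paths. That possibility is therefore not a contribution of the present paper. Dupraz and Rogantini Picco (2024) identify a debt limit beyond which no interest rate can offset the wealth effect of debt. My upper threshold rests on the same boundedness of the wealth effect. Rachel and Ravn (2025) study local determinacy with finite horizons. My analysis adds three things which, to my knowledge, are new. The first is a necessary and sufficient condition for global determinacy over a nonparametric class of rules in the presence of the lower bound. The second is the exact range of debt that any determinate policy must be prepared to leave. The third is the sharp difference between stimulus and austerity once taxes cannot exceed income.

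Schmidt (2016) removes expectations-driven traps with Ricardian spending rules under sticky prices. Caramp and Singh (2023) do so with a promise to issue debt when bonds carry a premium, and in their calibration twenty percent of output is enough. The threshold found here for the purely intergenerational channel is about a hundred times larger. The perverse response of inflation to stimulus inside a self-fulfilling trap is familiar from Mertens and Ravn (2014). The history-dependent policies of Section 6 borrow the idea of reacting to deviations from Bassetto (2002) and Atkeson, Chari and Kehoe (2010). The exclusion of hyperinflations is in the spirit of Obstfeld and Rogoff (1983).

\section{The Model}

The economy is that of Piergallini (2021, Section 3), which builds on Yaari (1965), Blanchard (1985) and Weil (1989). Output per capita is normalized to one, and there is perfect foresight.

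\subsection{Households}

Agents die at rate $\mu>0$, population grows at rate $n$, and the birth rate is $\beta=n+\mu>0$. Each agent receives one unit of output, pays a lump-sum net tax $\tau$, and has access to fair annuities. Utility is $\int_0^\infty\log\Upsilon(c,m)e^{-(\rho+\mu)t}dt$, where $\rho>0$, $c$ is consumption, $m$ is real money, and $\Upsilon$ is concave and linearly homogeneous. At the nominal interest rate $R>0$ the optimal mix is $c=\Omega(R)m$. Total consumption is thus
\[
c+Rm=\Lambda(R)c,\qquad \Lambda(R)\equiv1+R/\Omega(R).
\]
The function $\Omega$ is positive and $C^1$, with $\Omega'>0$ and $\Lambda'>0$.

Let $\pi$ be inflation and $r=R-\pi$ the real rate. Each agent's total consumption is the fraction $\rho+\mu$ of the sum of financial wealth and human wealth, the latter being
\begin{equation}
\int_t^\infty(1-\tau(j))\,e^{-\int_t^j(r+\mu)}\,dj .\label{human}
\end{equation}
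Newborns have no financial wealth, so their problem has a solution only if (\ref{human}) is positive. This requirement plays no role in Piergallini's analysis but is central here. For definiteness, agents alive at date zero hold equal assets.

Let $a$ and $x$ denote financial wealth and total consumption per capita, and put $\kappa\equiv\beta(\rho+\mu)$. Aggregation gives
\begin{equation}
\dot x=(r-\rho)x-\kappa a .\label{euler}
\end{equation}
Goods market clearing means $c=1$, that is, $x=\Lambda(R)$.

\subsection{The Public Sector}

The central bank sets $R=\Psi(\pi)$, where $\Psi:\mathbb R\to(0,\infty)$ is $C^1$ and strictly convex, $\Psi'>0$, and $\Psi'(\pi^*)>1$ at the target $\pi^*$. Hence $x=\Lambda(\Psi(\pi))$ is an increasing $C^1$ change of variable from $\mathbb R$ onto an open interval $I\subset(1,\infty)$. From now on I measure inflation by $x$, and write $R(x)$ and $r(x)$ for the two interest rates. The function $r(x)$ decreases strictly to a minimum $r_m$ at some $x_m<x^*$, then increases with $r'>0$. It tends to $+\infty$ at both ends of $I$.

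Government liabilities, money included, equal $a$ and obey
\begin{equation}
\dot a=(r-n)a-s,\qquad s\equiv\tau+Rm=\tau+x-1 .\label{budget}
\end{equation}
A \emph{fiscal policy} makes $s(t)$ a function of the history of $(a,x)$ up to $t$. It is \emph{sustainable}, or Ricardian, if for every $a(0)$ and every continuous inflation path on $[0,\infty)$, with $R=\Psi(\pi)$, equation (\ref{budget}) has a solution on $[0,\infty)$ and
\begin{equation}
\lim_{t\to\infty}a(t)\,e^{-\int_0^t(r-n)}=0 .\label{solvency}
\end{equation}
A policy has the \emph{corridor} $[\underline a,\bar a]$, a bounded interval, if it always sets $\dot a\le0$ when $a\ge\bar a$ and $\dot a\ge0$ when $a\le\underline a$.

\subsection{Equilibrium Inflation Dynamics}

Equation (\ref{euler}) can be written as
\begin{equation}
\dot x=\kappa\,(f(x)-a),\qquad f(x)\equiv\frac{(r(x)-\rho)\,x}{\kappa}.\label{x}
\end{equation}
I call the curve $a=f(x)$, on which inflation is stationary, the \emph{Fisher locus}. The target steady state is $E=(a^*,x^*)$, with $a^*=f(x^*)$. Three assumptions are maintained throughout.

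\begin{description}
\item[(A1)] $r_m>n$.
\item[(A2)] $0<a^*\le1/(\rho+\mu)$.
\item[(A3)] $f$ decreases strictly up to some $x_F\in I$ and increases strictly afterwards.
\end{description}

Assumption (A1) is exactly what makes Piergallini's debt-targeting rule $\dot a=\phi(a^*-a)$, $\phi>0$, sustainable, as he takes it to be. It implies that any policy with a corridor is sustainable. Assumption (A2) puts target debt below about nineteen times annual output. Assumption (A3) is the U-shape on which his phase diagrams are based.

Define
\[
h\equiv\frac{x}{\rho+\mu}-a,\qquad D\equiv\{(a,x)\in\mathbb R\times I:\ h>0\}.
\]
By (A2), $\rho<r^*<\rho+\beta$, where $r^*=r(x^*)$. Thus $f'(x^*)>0$, and the equation $r(x)=\rho+\beta$ has exactly two roots $x_-<x^*<x_+$. The point $(f(x),x)$ lies in $D$ if and only if $x_-<x<x_+$. The two thresholds of this paper are
\begin{equation}
a_F\equiv\min_I f=f(x_F),\qquad a_C\equiv f(x_-)=\frac{x_-}{\rho+\mu}>\frac1{\rho+\mu}.\label{thresholds}
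\end{equation}
Since $a_C>a^*$ and $f'(x^*)>0$, (A3) gives $x_-<x_F<x^*$ and $a_F<a^*$. Note that $a_F<0$ if and only if $r_m<\rho$. I also write $a_+\equiv f(x_+)=x_+/(\rho+\mu)$.

I consider only well-posed policies. This means that from each initial state, (\ref{budget}) and (\ref{x}) have a unique absolutely continuous solution, which either exists for all $t\ge0$ or leaves every compact subset of $\mathbb R\times I$. These solutions are the \emph{candidates}. As in Piergallini (2021), the predetermined variable is the ratio of nominal liabilities to nominal money,
\[
z\equiv a(0)\,\Omega(R(x(0))).
\]
Let $z^*$ be its value at $E$, and $z_+\equiv a_+\Omega(R(x_+))$.

\begin{lemma}
Let policy be sustainable.
\begin{enumerate}
\item[(a)] Along any candidate defined for all $t\ge0$, human wealth equals $h$. The equilibria are the candidates that are defined for all $t\ge0$ and remain in $D$.
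\item[(b)] Every equilibrium satisfies $x(t)<x_+$ for all $t$, and hence $z<z_+$.
\end{enumerate}
\end{lemma}

The proof is in Appendix A. A sustainable policy is \emph{trap-free} if every equilibrium, from whatever initial state, converges to $E$. It is \emph{globally determinate} if, in addition, no two equilibria have the same $z\ge0$. It has \emph{full range} if there is an equilibrium for every $z\in[0,z_+)$. By Lemma 1, no sustainable policy has an equilibrium for a larger $z$.

A \emph{feedback rule} is a sustainable policy of the form $\dot a=u(a,x)$, implemented by $s=(r-n)a-u$, where $u$ is $C^1$ and $E$ is a saddle point. Its global properties will turn out to depend on the rate of debt issuance along the Fisher locus,
\begin{equation}
N(x)\equiv u(f(x),x).\label{N}
\end{equation}
Steady states correspond to zeros of $N$. The Jacobian at $E$ has determinant $\kappa N'(x^*)$, so the saddle requirement, which is Piergallini's condition for local determinacy, reads $N(x^*)=0>N'(x^*)$. Finally, with $v\equiv f(x)-a$,
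\begin{equation}
\dot x=\kappa v,\qquad\text{and}\qquad \dot v=-N(x)\ \text{ whenever } v=0 .\label{v}
\end{equation}

\section{Bounded Fiscal Commitments and Liquidity Traps}

According to (\ref{x}), inflation cannot rise through $x_F$ unless liabilities are below $a_F$, and it cannot fall through $x_-$ unless they are above $a_C$. This suggests looking at the rectangle
\[
B\equiv[a_F,a_C]\times(x_-,x_F]\subset D .
\]

\begin{theorem}
Let a fiscal policy have a corridor $[\underline a,\bar a]$ with $\underline a\ge a_F$. Every candidate starting in $B$ exists for all $t\ge0$ and satisfies $x(t)\le x_F<x^*$. It is an equilibrium if either (i) $\bar a\le a_C$, or (ii) $\tau(t)<1$ at all dates along it.
\end{theorem}

\begin{proof}
Let $\hat a=\max\{\bar a,a_C\}$. The corridor gives $a_F\le a(t)\le\hat a$, so
\[
\kappa(f(x)-\hat a)\le\dot x\le\kappa(f(x)-a_F).
\]
Since $f\to+\infty$ at the left end of $I$, there is $\hat x\le x_-$ with $f(\hat x)=\hat a$. The constants $\hat x$ and $x_F$ solve the two bounding differential equations, and $f$ is $C^1$. By comparison, $\hat x<x(t)\le x_F$. The candidate stays in a compact set and so exists forever. In case (i), $\hat x=x_-$ and the candidate stays in $B\subset D$. In case (ii), $h$ equals (\ref{human}) by Lemma 1 and is therefore positive.
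\end{proof}

Under (i), each value of $z$ attained in the interior of $B$ has a continuum of trap equilibria. If $a_F\le0$, this is so for every $z\in[0,a_C\Omega(R(x_F)))$, which in the calibration of Appendix D is about $[0,16)$. The local stability of the trap plays no part. Suppose that, under (i), a feedback rule makes the trap a source and leaves no other steady state in the closure of $B$. The Poincar\'e-Bendixson theorem then gives a periodic equilibrium in $B$, so the trap has merely become a cycle.

For feedback rules, a low floor is of no help.

\begin{lemma}
Suppose that a feedback rule satisfies either (i) $u(a_C,x)\le0$ for all $x\in[x_-,x^*]$, or (ii) no candidate starting in $D$ leaves $D$. Then there is an equilibrium that starts on the Fisher locus and satisfies $x(t)\le x(0)<x^*$ for all $t$.
\end{lemma}

\begin{proof}
If $N$ vanishes in $(x_-,x^*)$, take the corresponding steady state. Otherwise $N>0$ on that interval, because $N'(x^*)<0$. Start from $(f(x_0),x_0)$ with $x_0\in(x_-,x^*)$, so that $f(x_0)<a_C$. By (\ref{v}), $v<0$ for small $t>0$. Suppose there is a first date $T>0$ at which $v=0$ or $x=x_-$.

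In case (i), $a\le a_C$ on $[0,T]$, and the comparison used in Theorem 1 gives $x>x_-$. In case (ii), the state is in $D$ with $a\ge f(x)$, which also gives $x>x_-$. Hence $v(T)=0$ and $\dot v(T)=-N(x(T))<0$. This is impossible at a first return to zero from below. So for $t>0$ the candidate stays in the set $\{x_-<x\le x_0,\ f(x)<a<x/(\rho+\mu)\}$, which lies in $D$ and has compact closure. It is therefore an equilibrium.
\end{proof}

I can now return to the orbit on which Piergallini (2021) bases his determinacy result.

\begin{proposition}
Let $a_F<0$. Suppose that an orbit in $D$ runs from a steady state $(a^L,x^L)$, with $a^L>0$ and $x^L<x_F$, to $E$. Let $z^L=a^L\Omega(R(x^L))$. Then for every $z\in[0,\min\{z^L,z^*\})$ there are at least two equilibria that converge to $E$.
\end{proposition}

\begin{proof}
The orbit is bounded, so it satisfies (\ref{solvency}), and each of its points starts an equilibrium. At some date it has $x=x_F$ and $\dot x\ge0$, so that $a\le a_F<0$ by (\ref{x}). Along the orbit, $a\,\Omega(R(x))$ thus moves continuously from $z^L$ to a negative value and then to $z^*$. It takes the value $z$ at two different dates. These give different states, because the orbit is not periodic.
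\end{proof}

It makes no difference whether the trap is a node or a spiral point. The economic reason is that debt raises the real interest rate at which total consumption is stationary. Near the lower bound, a higher real rate can only come with lower inflation. Along a path that climbs gradually out of the trap, debt must therefore \emph{fall}, and when $r_m<\rho$ the government must become a net creditor.

\section{Eliminating Liquidity Traps through Feedback Rules}

The preceding results suggest that a successful rule must remove the trap steady state from $D$, rather than make it unstable. I now show that this is essentially all it must do. Call a feedback rule \emph{countercyclical} if $\partial u/\partial x\le0$, so that lower inflation never reduces debt issuance. No restriction is placed on its response to debt.

\begin{theorem}
Consider any feedback rule.
\begin{enumerate}
\item[(a)] Suppose $N(x_-)\ne0$ and $N(x_+)\ne0$. The rule is trap-free if and only if $x^*$ is the only zero of $N$ in $(x_-,x_+)$.
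\item[(b)] Suppose instead that the rule is countercyclical. It is globally determinate if and only if it is trap-free, and this holds if and only if
\begin{equation}
x^*\text{ is the only zero of }N\text{ in }[x_-,x_+).\label{criterion}
\end{equation}
In that case the equilibrium states form a curve on which $a$ is strictly increasing in $x$, and convergence to $E$ is monotone.
\end{enumerate}
\end{theorem}

I use the planar stable manifold theorem (Perko, 2001, Chapter 2): the solutions of a $C^1$ system that converge to a saddle are the saddle itself and two orbits, which approach it along the stable eigenvector from opposite sides.

\begin{proof}
Any other zero of $N$ in $(x_-,x_+)$ is a steady-state equilibrium different from $E$. So assume there is none. Then $N>0$ on $(x_-,x^*)$ and $N<0$ on $(x^*,x_+)$.

\emph{Step 1. If $x(t)\to x_\infty\in I$ along a candidate, then the state converges to $p=(f(x_\infty),x_\infty)$ and $N(x_\infty)=0$.} By the mean value theorem, $\dot x\to0$ along a sequence of dates tending to infinity, so $p$ is a limit point. The limit set is invariant and lies in the line $x=x_\infty$. Hence $\dot x=0$ at each of its points, so it equals $\{p\}$ and $p$ is a steady state. The path converges to $p$, since otherwise it would cross a small circle around $p$ at arbitrarily late dates and have a second limit point.

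\emph{Step 2. Classification of equilibria.} Take an equilibrium other than $E$. Suppose that at some date $x\le x^*$ and $v\le0$. By (\ref{v}), $x<x^*$ and $v<0$ immediately afterwards. In $D$, $v\le0$ implies $x>x_-$, so (\ref{v}) prevents $v$ from returning to zero. Thus $x$ decreases to a limit in $[x_-,x^*)$. By Step 1 the limit is $x_-$ and $N(x_-)=0$.

Symmetrically, suppose that at some date $x\ge x^*$ and $v\ge0$. Since $x<x_+$ by Lemma 1, $v$ is positive ever after. So $x$ increases to $x_+$ and $N(x_+)=0$.

If neither event occurs, the path stays forever in $\{x<x^*,v>0\}$ or forever in $\{x>x^*,v<0\}$, so $x$ moves monotonically towards $x^*$. By Step 1 the path converges to a steady state in the closure of $D$. In the second set this can only be $E$. In the first set it is also $E$, unless $x$ increases to $x_-$ and $N(x_-)=0$. This proves (a).

\emph{Step 3. A countercyclical rule is trap-free if and only if (\ref{criterion}) holds.} If $N(x_-)=0$, then $u(a_C,x)\le u(a_C,x_-)=0$ for $x\ge x_-$, and Lemma 2 shows that the rule is not trap-free. If $N(x_-)\ne0$, Step 2 leaves only the possibility of an equilibrium converging to $(a_+,x_+)$ with $v>0$. Eventually such a path has $a^*<a<f(x)<a_+$. Then $a=f(x')$ for some $x'\in(x^*,x)$, and $\dot a=u(a,x)\le N(x')<0$. So $a$ cannot converge to $a_+$.

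\emph{Step 4. Uniqueness.} Suppose $N(x_-)\neq0$ and the rule is trap-free. Every equilibrium other than $E$ lies on one of the two stable orbits. By (\ref{x}), the stable eigenvector has a nonzero $x$-component, so one orbit arrives from each side of $x^*$. The tail of an equilibrium is an equilibrium, and by Step 2 $x$ is strictly monotone along it and stays on one side of $x^*$. The equilibrium states therefore form the graph of a function $a=\mathcal A(x)$ on an interval around $x^*$.

Now let the rule be countercyclical. On the lower branch $\dot x>0$, so
\[
\frac{d}{dt}u=u_a\,u+u_x\,\dot x\le u_a\,u .
\]
If $u\le0$ at some date, then $u\le0$ at all later dates.\footnote{This preservation of signs is a standard property of planar competitive systems; see Hirsch (1982).} Then $a$ would converge to $a^*$ from above. But $a<f(x)<a^*$ on this branch near $E$. Hence $u>0$ on the whole lower branch, and symmetrically $u<0$ on the upper branch. So $\mathcal A$ is strictly increasing. It follows that $\mathcal A(x)\Omega(R(x))$ is strictly increasing where it is nonnegative, and each $z\ge0$ has at most one equilibrium.
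\end{proof}

Since $\mathcal A$ is increasing, uniqueness also holds if $a(0)$ rather than $z$ is predetermined. Condition (\ref{criterion}) says that, at every below-target point of the Fisher locus down to $x_-$, the government must still be adding to its debt. Adding to $u$ a nonincreasing $C^1$ function of $x$ that vanishes at $x^*$ preserves the condition. So, as long as it is sustainable, a countercyclical stimulus cannot be too aggressive. Nor can it create a spiral point, for the discriminant of the Jacobian is $(u_a-\kappa f')^2-4\kappa u_x\ge0$.

The rules in Piergallini (2021) have the form
\begin{equation}
s=\Theta(r)\,a+\Gamma(r),\qquad\Theta,\ \Gamma\text{ increasing}.\label{class}
\end{equation}
They can produce spirals because they respond to the real rate, which rises as inflation falls near the lower bound. Theorem 2 nevertheless shows how to obtain his conclusion within this family.

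\begin{proposition}
There is a globally determinate feedback rule of the form (\ref{class}). Its only steady state is $E$.
\end{proposition}

\begin{proof}
Let $d=r^*-\rho$, so that $a^*=dx^*/\kappa$. Define the positive $C^1$ function
\[
\alpha(r)=a^*\,(r-\rho)/d\quad(r\ge r^*),\qquad\alpha(r)=a^*e^{(r-r^*)/d}\quad(r<r^*).
\]
Set $\Gamma(r)=-\epsilon e^{-r}$ and $\Theta(r)=r-n+\epsilon e^{-r}/\alpha(r)$. Both are increasing on $[r_m,\infty)$ for small $\epsilon>0$, because $e^{-r}/\alpha(r)$ has a bounded derivative there. The law of motion is $u=\epsilon e^{-r}(1-a/\alpha(r))$. On any inflation path, $a$ is bounded below and grows at most linearly, so the rule is sustainable by (A1).

We have $\alpha(r)\ge(r-\rho)x^*/\kappa$, with equality for $r\ge r^*$. Together with $\alpha>0$, this gives $\alpha(r(x))>f(x)$ for $x<x^*$ and $\alpha(r(x))<f(x)$ for $x>x^*$. The derivative of $\alpha(r(x))-f(x)$ at $x^*$ is $-d/\kappa<0$. So $E$ is a saddle and is the only steady state, and the rule is trap-free by Theorem 2(a). Consider the graph in Step 4. On its lower branch $a<f<\alpha$, so $u>0$. On its upper branch $a>f>\alpha$, so $u<0$. The graph is increasing, and uniqueness follows as before.
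\end{proof}

\section{The Size of the Required Commitment}

I can now show that the thresholds (\ref{thresholds}) are exact. The natural rule to try is debt targeting with a higher emergency target. Fix $x_1\in(x_F,x^*)$ and a nonincreasing $C^1$ function $\chi$ equal to $1$ for $x\le x_F$ and to $0$ for $x\ge x_1$. Let
\begin{equation}
\dot a=\varphi(a)\,\bigl[a^*+(\bar a-a^*)\chi(x)-a\bigr].\label{rule}
\end{equation}
The speed $\varphi$ is a $C^1$ function that is positive below $a_+$ and zero from $a_+$ on. It equals a constant $\phi>\kappa a^*/(x^*-x_1)$ for $a\le a_C$, and it satisfies
\begin{equation}
\varphi(a)\le\rho+\beta-r((\rho+\mu)a)\qquad\text{for }x^*/(\rho+\mu)\le a<a_+ .\label{speed}
\end{equation}
On this last interval one can take $\varphi(a)=\epsilon(a_+-a)^2$ with $\epsilon$ small, because $r'>0$ on $[x^*,x_+]$. Appendix B proves the following.

\begin{lemma}
Under (\ref{rule}) there is a curve $\mathcal S\subset D\cap\{a\ge0,\ x>x_1\}$ such that the candidates starting on $\mathcal S$ stay on it and converge to $E$, and each $z\in[0,z_+)$ is attained at exactly one point of $\mathcal S$.
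\end{lemma}

\begin{theorem}
Let $\underline a<a^*<\bar a$, and consider policies with corridor $[\underline a,\bar a]$.
\begin{enumerate}
\item[(a)] A globally determinate feedback rule exists if and only if $\bar a>a_C$. In that case (\ref{rule}) is such a rule, and it has full range.
\item[(b)] A globally determinate fiscal policy exists if and only if $\bar a>a_C$ or $\underline a<a_F$. It can then be chosen with full range.
\item[(c)] The condition in (b) is also necessary and sufficient for the existence of a policy whose only equilibrium, among all initial states, is the constant path at $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity in (a) follows from Lemma 2(i), and in (b) and (c) from Theorem 1(i).

Let $\bar a>a_C$. Rule (\ref{rule}) has the required corridor and is countercyclical, and $N'(x^*)=-\phi f'(x^*)<0$. To check (\ref{criterion}), note that
\[
N(x)=\varphi(f(x))\,\bigl[a^*+(\bar a-a^*)\chi(x)-f(x)\bigr],
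\]
where the first factor is positive on $[x_-,x_+)$. On $[x_-,x_F]$ the bracket is at least $\bar a-a_C>0$. On $[x_F,x^*)$ it is at least $a^*-f(x)>0$. On $(x^*,x_+)$ it equals $a^*-f(x)<0$. Theorem 2(b) and Lemma 3 now give (a), and with it (b) in this case.

For (c), use the same rule with one exception. If the initial state is on the graph of $\mathcal A$ and differs from $E$, first hold $a$ constant for a short time. Since $\dot x\ne0$ there and $\mathcal A$ is strictly increasing, the state leaves the graph. Its continuation under (\ref{rule}) is then not an equilibrium, so only $E$ remains.

Now let $\underline a<a_F$. Under $\dot a=\underline a-a$, any candidate defined for all $t$ would eventually have $\dot x\ge\kappa(a_F-\underline a)/2$ and would pass $x_+$. By Lemma 1, none is an equilibrium. For (b), follow $\dot a=\varphi(a)(a^*-a)$ if the initial state is on $\mathcal S$, and $\dot a=\underline a-a$ otherwise. Since $\chi=0$ on $\mathcal S$, the equilibria are exactly the paths of Lemma 3. For (c), replace $\mathcal S$ by $\{E\}$. Both policies respect the corridor.
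\end{proof}

Part (c) covers the case in which only the nominal stock of liabilities is given, so that both the price level and inflation are free at date zero. The policy then determines both. Under (\ref{rule}) with $z\ge0$, the stimulus is never used in equilibrium, since $\chi=0$ on $\mathcal S$. An economy that has been sitting in a trap jumps onto $\mathcal S$ when the rule is adopted.

The commitment is nonetheless a severe one. By Theorem 1(ii), each candidate from $B$ that (\ref{rule}) eliminates involves taxes at least as large as income. The same holds for any policy with a corridor whose floor is at least $a_F$. Sustainability in the sense of (\ref{solvency}) allows such taxes, but it is natural to ask whether they can be avoided. Call a feedback rule \emph{collectible} if $\tau<1$ throughout $D$ and no candidate starting in $D$ leaves $D$.

\begin{theorem}
No collectible rule is trap-free. There is a collectible rule under which every $z\in[0,z_+)$ has exactly one equilibrium, and this equilibrium converges to $E$, if and only if $a_F<0$.
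\end{theorem}

The negative statements follow from Lemma 2(ii). It gives an equilibrium that does not converge to $E$ and starts with $a(0)\ge a_F$, hence with $z\in[0,z_+)$ when $a_F\ge0$. For $a_F<0$, the rule is constructed in Appendix C. It responds to low inflation by accumulating public assets. This pushes the real rate consistent with stationary consumption below every rate that the Taylor rule can deliver, so low inflation cannot persist. The equilibria that fail to reach the target then all start with the government as a net creditor.

\section{Conclusions}

This paper gives exact conditions for sustainable fiscal policy to remove self-fulfilling liquidity traps in the economy of Piergallini (2021). Three conclusions emerge.

First, his central message survives: a government that always repays can make equilibrium globally unique. The relevant test, however, is the sign of debt issuance along the Fisher locus, and not the type of the trap steady state. Second, a countercyclical stimulus can be too small but not too aggressive. The debt ceiling must exceed $a_C$, which is above $1/(\rho+\mu)$ whatever the Taylor rule, and any higher ceiling suffices. Third, the only alternative is a willingness to let liabilities fall below $a_F$. Among policies with a corridor, this is necessary if taxes are to stay below income.

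The results concern perfect-foresight equilibria with flexible prices and lump-sum taxes, and they take commitment for granted. The successful policies work by making unwanted paths inconsistent with equilibrium, either through negative human wealth or through inflation that explodes in finite time. They are thus open to Cochrane's (2011) doubts about off-equilibrium threats. Theorem 1 shows that in this economy a policy with moderate debt in all contingencies cannot take their place.

\section*{Appendix A}

This appendix proves Lemma 1.

(a) Equations (\ref{euler}) and (\ref{budget}) give
\begin{equation}
\dot h=(r+\mu)h-(1-\tau).\label{hdot}
\end{equation}
Hence $h$ equals (\ref{human}) if $h\,e^{-\int_0^t(r+\mu)}\to0$. Let $\tilde a$ and $\tilde x$ denote $a$ and $x$ multiplied by this discount factor. Since $r+\mu=r-n+\beta$, condition (\ref{solvency}) gives $\tilde a\to0$. By (\ref{euler}), $\dot{\tilde x}=-(\rho+\mu)\tilde x-\kappa\tilde a$, so $\tilde x\to0$ as well. This proves the first claim.

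An equilibrium must solve (\ref{euler}) and (\ref{budget}) at all dates and give newborns positive wealth, so it is a candidate that stays in $D$. Conversely, along such a candidate every cohort has positive total wealth and follows its optimal consumption rule. Private assets per capita then solve the linear equation $\dot a=(r-n)a+1-\tau-(\rho+\mu)(a+h)$. Government liabilities solve the same equation from the same initial value, so the two coincide. Total consumption is $(\rho+\mu)(a+h)=\Lambda(R)$. Thus $c=1$, and the money market clears at $m=1/\Omega(R)$.

(b) For $\pi\ge\pi^*$, convexity of $\Psi$ gives $r-r^*\ge(1-1/\Psi'(\pi^*))(R-R^*)$, where $R^*=\Psi(\pi^*)$. Monotonicity of $\Omega$ gives $x\le1+R/\Omega(R^*)$. Together with (A1), these yield a constant $C$ such that
\begin{equation}
x\le C\,(r(x)-n)\qquad\text{on }I.\label{growth}
\end{equation}
In $D$ we have $\dot x>(r-\rho-\beta)x$. If an equilibrium reached $x\ge x_+$, then $x$ would increase from that date on, and soon at least exponentially. This is impossible if $I$ is bounded. If $I$ is unbounded, (\ref{growth}) gives $\dot x\ge x^2/(2C)$ for large $x$, so $x$ becomes infinite in finite time, which is again impossible. Hence $x<x_+$. It follows that $a<a_+$ and $z<z_+$.

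\section*{Appendix B}

This appendix proves Lemma 3. For $x\ge x_1$, rule (\ref{rule}) is $\dot a=\varphi(a)(a^*-a)$. Let $\lambda<0$ be the stable eigenvalue at $E$. Along the stable eigenvector $(\delta a,\delta x)$, equation (\ref{x}) gives $\delta v=\lambda\,\delta x/\kappa$. So near $E$ one stable orbit lies in $\{x<x^*,v>0\}$ and the other in $\{x>x^*,v<0\}$. I follow each of them backward in time.

\emph{Lower orbit.} Backward in time $x$ falls. While $x>x_1$, the orbit cannot reach $v=0$, because there the forward flow has $\dot v=-N<0$. So $a<f(x)<a^*$, the orbit is in $D$ by (A2), and
\[
0<\frac{dx}{da}=\frac{\kappa(f(x)-a)}{\phi(a^*-a)}<\frac\kappa\phi .
\]
Since $a^*-a$ grows exponentially backward in time, the orbit reaches $a=0$ in finite time. It does so at some $x\ge x^*-\kappa a^*/\phi>x_1$.

\emph{Upper orbit.} Near $E$ it lies in the bounded region
\[
T=\{x^*<x<x_+,\ f(x)<a<x/(\rho+\mu)\}\subset D .
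\]
Apart from the steady states $E$ and $(a_+,x_+)$, the forward flow leaves $T$ at every boundary point. On the side $x=x^*$ we have $\dot x<0$. On the side $v=0$ we have $\dot v=-N>0$. On the side $h=0$, (\ref{speed}) gives
\[
\dot h=-(\rho+\beta-r)\,a+\varphi(a)(a-a^*)\le-(\rho+\beta-r)\,a^*<0 .
\]
Hence the backward orbit stays in $T$, where $\dot a<0$ and $\dot x<0$. Backward in time it is monotone and bounded, so it converges to a steady state other than $E$. This must be $(a_+,x_+)$.

Let $\mathcal S$ consist of $E$, the upper orbit, and the lower orbit from $a=0$ on. Along $\mathcal S$, $a$ and $x$ increase together. So $z$ increases continuously and strictly from $0$ towards $z_+$.

\section*{Appendix C}

This appendix constructs the rule of Theorem 4. Suppose $a_F<0$, so that $n<r_m<\rho$. Choose constants with $n<q_e<r_m<q_0<\rho$, and $x_2>x_m$ with $r(x_2)<q_0$. Put
\[
q\equiv\rho+\kappa a/x,\qquad\bar q\equiv\rho+\beta .
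\]
Then $D=\{q<\bar q\}$, and $a\ge0$ is equivalent to $q\ge\rho$. Take nondecreasing $C^1$ functions $\chi_1$ and $\chi_2$ such that $\chi_1=0$ for $q\le q_0$, $\chi_1=1$ for $q\ge\rho$, $\chi_2=0$ for $x\le x_m$, and $\chi_2=1$ for $x\ge x_2$. The rule is
\begin{equation}
1-\tau=(\mu+\hat q)\,h,\qquad\hat q\equiv q_e+(r^*-q_e)\,\chi_1(q)\,\chi_2(x).\label{collectible}
\end{equation}

\emph{Sustainability.} The surplus is $s=(\mu+\hat q)a+x(\rho-\hat q)/(\rho+\mu)$, where $\hat q$ is bounded and $\mu+\hat q>\beta$. So $a$ exists for all $t$ on any inflation path, and $b=ae^{-\int_0^t(r-n)}$ satisfies $\dot b=-(\mu+\hat q)b+g$. By (\ref{growth}), $|g|$ is at most a constant times $(r-n)e^{-\int_0^t(r-n)}$, which is integrable. Hence $b\to0$.

\emph{Collectibility.} Clearly $\tau<1$ in $D$. By (\ref{hdot}), $\dot h=(r-\hat q)h$, so candidates do not leave $D$. Since $\bar q-q=\kappa h/x$, they satisfy
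\begin{equation}
\dot x=(r(x)-q)\,x,\qquad\dot q=(\bar q-q)(\hat q-q).\label{qsystem}
\end{equation}
Near $E$ we have $\hat q=r^*$. The eigenvalues there are $r'(x^*)x^*>0$ and $r^*-\bar q<0$, so $E$ is a saddle.

\emph{Convergence.} No equilibrium has $\hat q=q_e$ from some date on. If it did, then $q\to q_e<r_m$ and $x$ would pass $x_+$, contrary to Lemma 1. Now take an equilibrium with $q(0)\ge\rho$. The set $\{q\le q_0\}$ is forward invariant and has $\hat q=q_e$, so $q>q_0$ at all dates. On $[x_m,x_2]$ we then have $r-q<r(x_2)-q_0<0$. If $x\le x_2$ at some date, $x$ therefore ends up permanently below $x_m$, where $\hat q=q_e$. So $x>x_2$ at all dates.

It follows that $q\ge\rho$ and $\hat q=r^*$ throughout, and $q\to r^*$. Also $x\to x^*$. Indeed, $r$ is increasing on $(x_2,x_+)$, so a deviation from $x^*$ of a fixed size at a late enough date would drive $x$ out of this interval. The equilibrium thus lies on the stable manifold of (\ref{qsystem}) with $\hat q\equiv r^*$.

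\emph{Existence and uniqueness.} As in Appendix B, follow the two stable orbits of that system backward. The upper one stays in $\{x>x^*,\ r(x)<q<\bar q\}$. This is because the line $q=\bar q$ is invariant, and the forward flow leaves the region through $x=x^*$ and through $q=r(x)$. Backward in time the orbit therefore converges monotonically to $q=\bar q$, $x=x_+$.

The lower orbit stays in $\{x<x^*,\ q<r(x)\}$ while $q\ge\rho$, since the forward flow leaves this set through $q=r(x)$. In particular $r(x)>\rho$, so $x>x_2$. The orbit reaches $q=\rho$ in finite backward time, and has $q<\rho$ at all earlier dates.

On the resulting curve $\hat q=r^*$, so its points start equilibria under (\ref{collectible}). Along it $q$ and $x$ increase together. Hence $z=(q-\rho)\,x\,\Omega(R(x))/\kappa$ takes each value in $[0,z_+)$ exactly once.

\section*{Appendix D}

The figures quoted in the text are illustrations and are not used in any proof. From Piergallini (2021, Appendix C) I take $\rho=0.04$, $\mu=0.012366$, $n=0.0047$, $a^*=0.6$, $R^*=0.06$, and CES preferences with elasticity $1/2$ and unit velocity at the target. Then $\Lambda(R)=1+\sqrt{0.06R}$, $\kappa\approx0.000894$, $r^*\approx0.0405$ and $\pi^*\approx0.0195$. For every Taylor rule, $a_C>1/(\rho+\mu)\approx19.1$.

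That paper does not specify $\Psi$ globally. I use the exponential form of Benhabib, Schmitt-Groh\'e and Uribe (2001), $\Psi(\pi)=R^*e^{1.5(\pi-\pi^*)/R^*}$. It gives $r_m\approx0.0367$, which lies between $n$ and $\rho$. The derivative $f'$ has the sign of $R-0.04+(r-\rho)(x-1)/(2x)$, which changes once, near $R=0.04$. So (A1)--(A3) hold. The inflation rates at $x_-$, $x_F$ and $x_+$ are about $-4.5$, $0.3$ and $3.8$ percent, and
\[
a_F\approx-3.8,\qquad a_C\approx19.6,\qquad a_+\approx20.5,\qquad z_+\approx25.8 .
\]

\section*{References}

\begin{description}
\item Abadi, J. (2026), ``Fiscal Policy as a Monetary Anchor'', working paper, Federal Reserve Bank of Philadelphia.

\item Annicchiarico, B., G. Marini and A. Piergallini (2007), ``Wealth Effects, the Taylor Rule and the Liquidity Trap'', \textit{CEIS Tor Vergata Research Paper} 104.

\item Atkeson, A., V. V. Chari and P. J. Kehoe (2010), ``Sophisticated Monetary Policies'', \textit{Quarterly Journal of Economics} 125, 47-89.

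\item Bassetto, M. (2002), ``A Game-Theoretic View of the Fiscal Theory of the Price Level'', \textit{Econometrica} 70, 2167-2195.

\item Benhabib, J., S. Schmitt-Groh\'e and M. Uribe (2001), ``The Perils of Taylor Rules'', \textit{Journal of Economic Theory} 96, 40-69.

\item Benhabib, J., S. Schmitt-Groh\'e and M. Uribe (2002), ``Avoiding Liquidity Traps'', \textit{Journal of Political Economy} 110, 535-563.

\item Blanchard, O. J. (1985), ``Debt, Deficits, and Finite Horizons'', \textit{Journal of Political Economy} 93, 223-247.

\item Caramp, N. and S. R. Singh (2023), ``Bond Premium Cyclicality and Liquidity Traps'', \textit{Review of Economic Studies} 90, 2822-2879.

\item Cochrane, J. H. (2011), ``Determinacy and Identification with Taylor Rules'', \textit{Journal of Political Economy} 119, 565-615.

\item Dupraz, S. and A. Rogantini Picco (2024), ``Fiscal Requirements for Price Stability When Households Are Not Ricardian'', \textit{Banque de France Working Paper} 981.

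\item Hirsch, M. W. (1982), ``Systems of Differential Equations Which Are Competitive or Cooperative. I: Limit Sets'', \textit{SIAM Journal on Mathematical Analysis} 13, 167-179.

\item Mertens, K. and M. O. Ravn (2014), ``Fiscal Policy in an Expectations-Driven Liquidity Trap'', \textit{Review of Economic Studies} 81, 1637-1667.

\item Obstfeld, M. and K. Rogoff (1983), ``Speculative Hyperinflations in Maximizing Models: Can We Rule Them Out?'', \textit{Journal of Political Economy} 91, 675-687.

\item Perko, L. (2001), \textit{Differential Equations and Dynamical Systems}, third edition, New York: Springer.

\item Piergallini, A. (2021), ``Fiscal Stimulus of Last Resort'', arXiv:2104.02753.

\item Piergallini, A. (2026), ``Fiscal Dominance and Global Determinacy'', arXiv:2610.32963.

\item Rachel, L. and M. O. Ravn (2025), ``Brothers in Arms: Monetary-Fiscal Interactions Without Ricardian Equivalence'', working paper, University College London.

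\item Schmidt, S. (2016), ``Lack of Confidence, the Zero Lower Bound, and the Virtue of Fiscal Rules'', \textit{Journal of Economic Dynamics and Control} 70, 36-53.

\item Weil, P. (1989), ``Overlapping Families of Infinitely-Lived Agents'', \textit{Journal of Public Economics} 38, 183-198.

\item Yaari, M. E. (1965), ``Uncertain Lifetime, Life Insurance, and the Theory of the Consumer'', \textit{Review of Economic Studies} 32, 137-150.
\end{description}

\end{document}
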